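# The momentum map representation of rough images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruveris, Gay-Balmaz, Holm and Ratiu showed formally that the optimality condition of large deformation matching is a momentum map. We determine how much Sobolev regularity of the images this requires. Let the template lie in $H^{s_0}$ and the target in $H^{s_1}$. If $s_0+s_1\ge1$, the momentum map formula holds exactly. If $s_0+s_1\ge\frac12$, every minimizer is a strong limit of momentum maps transported by its own flow, and it satisfies the Euler–Poincaré equation weakly. Above $\frac12$ its velocity is Hölder continuous in time. Both thresholds are sharp. The results cover tensor data of every type, and also the nonlinear action used for diffusion tensor images, including at repeated eigenvalues.

## 1 Introduction

Large deformation matching (LDM) compares a template $I_0$ with a target $I_1$ by minimizing

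$$E(u)=\frac12\int_0^1|u_t|_{\mathcal H}^2\,dt+\frac1{2\sigma^2}\|\phi^u_1\cdot I_0-I_1\|_{L^2}^2. \tag{1.1}$$

Here $\mathcal H$ is a Hilbert space of vector fields and $\phi^u_t$ is the flow of $u$. Beg et al. [3] computed the gradient of $E$ for scalar images. Bruveris, Gay-Balmaz, Holm and Ratiu [6] identified the stationarity condition, for any linear data structure, as a cotangent-lift momentum map. They deduced the Euler–Poincaré equation from it. Their argument differentiates the template, whereas (1.1) makes sense for all square-integrable images.

Rigorous versions are known for the following classes:

- $C^1$ templates, see Younes [21] and Bruveris and Holm [7, Theorem 22];
- $H^1$ templates, see Trouvé and Younes [17];
- piecewise Lipschitz images, see Vialard [18];
- images of bounded variation, see Vialard and Santambrogio [19].

In each case the gradient of the template is a function or a measure. The general frameworks of Arguillère and Trélat [2] and Pierron and Trouvé [16] rely on a differentiable mismatch term to obtain normal geodesics. As [2] explains, minimizing curves may otherwise be abnormal or "elusive". When $\mathcal H$ is a Sobolev space of high order, minimizers solve the geodesic equation for any images, by Bruveris and Vialard [8]. That result does not relate the momentum to the images.

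The aim of this paper is to find where the momentum map representation ends. For $I_0\in H^{s_0}$ and $I_1\in H^{s_1}$ there are three regimes.

| $s_0+s_1$ | What holds for every minimizer | What can fail |
|---|---|---|
| at least $1$ | The formula of [6] (Theorem 2.4) | |
| in $[\frac12,1)$ | It is a limit of momentum maps (Theorem 2.5) | The momentum need not be a distribution, for the Gaussian kernel (Theorem 4.1a) |
| below $\frac12$ | | It need not be a limit of momentum maps (Theorem 4.1b) |

For two images of equal regularity, one quarter of a derivative is therefore enough. The space $H^{1/4}$ contains all bounded $BV$ images. It also contains the indicator of any bounded set in $\mathbb R^d$ whose boundary has upper Minkowski dimension below $d-\frac12$, such as the Koch snowflake. The momentum maps of diffusion tensor images, left open in [6, §3.5], are obtained as well.

Three earlier ideas enter the proofs. Yang and Meng [20] used Taylor expansions to obtain Lagrange multipliers from non-Lipschitz penalties in finite dimensions. Lokutsievskiy and Zelikin [13] derived regularity of sub-Riemannian controls by interpolation and duality. The last counterexample uses a strictly abnormal minimizer of the kind found by Montgomery [15] and by Liu and Sussmann [12]; see [4] for homogeneous examples.

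**Plan of the paper.** Section 2 sets up the framework and proves the positive results. Section 3 applies them to particular data structures. Section 4 shows that the thresholds are sharp.

## 2 Geometry of Registration

### 2.1 Motivation

Put $\beta=s_0+s_1\le1$. The mismatch turns out to be Hölder continuous of exponent $\beta$ as a function of the deformation. For $\beta<1$ it may have a cusp, and a minimizer may sit at that cusp.

A momentum map representation can nevertheless be tested without a gradient. It asserts that $u$ is orthogonal to every variation that leaves the deformed template unchanged to first order. Such a variation, of size $\varepsilon$, moves the endpoint by $O(\varepsilon^2)$ modulo symmetries of the image. It therefore changes the mismatch by $O(\varepsilon^{2\beta})$. If orthogonality fails, it lowers the kinetic energy by a multiple of $\varepsilon$. This suggests the threshold $\beta=\frac12$.

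### 2.2 Abstract Framework

We work on $\mathbb R^d$. The symbol $C^k$ denotes maps that are bounded together with their derivatives up to order $k$. The bracket $\langle\cdot,\cdot\rangle$ denotes the $L^2$ product and the dualities that extend it.

**Deformations.** We assume that $\mathcal H$ embeds continuously in $C^3$. This holds for the Gaussian kernel, for finite sums of Gaussian kernels, and for Sobolev norms of order above $d/2+3$. Let $U=L^2([0,1],\mathcal H)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Put $\|v\|_1=\int_0^1|v_t|_{\mathcal H}\,dt$.

We use the standard flow estimate [21]. If $k\ge1$ and $\int\|b_t\|_{C^k}dt\le M$, the flow of $b$ consists of $C^k$ diffeomorphisms whose $C^k$ distance from the identity is at most $C(M)\int\|b_t\|_{C^k}dt$.

Fix $u\in U$ with flow $\phi_t$, and write $\phi_{t,r}=\phi_t\circ\phi_r^{-1}$. Constants may depend on $u$, $\sigma$ and the images. With $\operatorname{Ad}_\phi\xi=(D\phi\,\xi)\circ\phi^{-1}$, define

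$$\mathcal Av=\int_0^1\operatorname{Ad}_{\phi_{1,t}}v_t\,dt,\qquad \chi_v=\phi_1^{u+v}\circ\phi_1^{-1}.$$

Then $\|\mathcal Av\|_{C^2}\le C\|v\|_1$. We write $e^{\tau w}$ for the flow of an autonomous field $w$.

**Lemma 2.1.** *If $\|v\|_1\le1$, then $\|\chi_v-\mathrm{id}\|_{C^2}\le C\|v\|_1$ and*

$$\|\chi_v-\mathrm{id}-\mathcal Av\|_{C^1}+\|\chi_v-e^{\mathcal Av}\|_{C^1}\le C\|v\|_1^2 .$$

*Proof.* The curve $\psi_t=\phi_{1,t}\circ\phi_t^{u+v}\circ\phi_1^{-1}$ joins $\mathrm{id}$ to $\chi_v$. Since $\partial_t\phi_{1,t}=-D\phi_{1,t}\,u_t$, it is the flow of $b_t=\operatorname{Ad}_{\phi_{1,t}}v_t$. As $\|b_t\|_{C^2}\le C|v_t|_{\mathcal H}$, we get $\|\psi_t-\mathrm{id}\|_{C^2}\le C\|v\|_1$. Hence

$$\|\chi_v-\mathrm{id}-\mathcal Av\|_{C^1}\le\int_0^1\|b_t\circ\psi_t-b_t\|_{C^1}dt\le C\|v\|_1^2 .$$

The same argument gives $\|e^w-\mathrm{id}-w\|_{C^1}\le C\|w\|_{C^2}^2$ for $w=\mathcal Av$. ∎

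**Images.** A *data structure* is a finite-dimensional Euclidean space $W$ with a left action $\varrho$ of $GL^+(d)$, not necessarily linear. We require the following.

> **(D)** $\varrho(A)0=0$, and $A\mapsto\varrho(A)T$ is twice continuously differentiable. This map and its first two derivatives in $A$ are Lipschitz in $T$, uniformly for $A$ in compact sets.

Write $\varrho'(B)T=\partial_\tau|_{\tau=0}\,\varrho(1+\tau B)T$. Diffeomorphisms and vector fields act on images $I:\mathbb R^d\to W$ by

$$\phi\cdot I=\big(\varrho(D\phi)I\big)\circ\phi^{-1},\qquad wI=-(w\cdot\nabla)I+\varrho'(Dw)I .$$

We use two elementary facts about Sobolev spaces.

- Let $|s|\le1$. Multiplication by a $C^1$ function is bounded on $H^s$. So is composition with a diffeomorphism $\chi$ such that $\chi^{\pm1}-\mathrm{id}\in C^2$. The bounds depend only on the corresponding norms. This is clear for $s=0,1$, and follows for other $s$ by duality and interpolation.
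- Let $0\le s\le1$. Suppose that $f(x,0)=0$, $|f(x,T)-f(x,T')|\le C|T-T'|$ and $|f(x,T)-f(x',T)|\le C|x-x'||T|$. Then $\|f(\cdot,I)\|_{H^s}\le C'\|I\|_{H^s}$, by the description of $H^s$ through differences.

From now on $I_0\in H^{s_0}$ and $I_1\in H^{s_1}$, with $s_0,s_1\in[0,1]$. By the facts above, $J:=\phi_1\cdot I_0$ lies in $H^{s_0}$. Setting $F(\chi)=\frac12\|\chi\cdot J-I_1\|_{L^2}^2$, we have

$$E(u+v)-E(u)=(u,v)+\tfrac12\|v\|^2+\sigma^{-2}\big(F(\chi_v)-F(\mathrm{id})\big). \tag{2.1}$$

Let $\mathcal N=\{\chi:\|\chi-\mathrm{id}\|_{C^2}\le\frac12\}$. This is a convex set of diffeomorphisms.

**Lemma 2.2.** *Let $\chi,\chi'\in\mathcal N$ and $\delta=\|\chi-\chi'\|_{C^1}$. If $a,b\ge0$ and $a+b\le1$, then*

$$\|g\circ\chi-g\circ\chi'\|_{H^{-a}}\le C\delta^{a+b}\|g\|_{H^b}. \tag{2.2}$$

*If $\beta=s_0+s_1\le1$, then*

$$|\langle\chi\cdot J-\chi'\cdot J,g\rangle|\le C\delta^\beta\|g\|_{H^{s_1}},\qquad |F(\chi)-F(\chi')|\le C\delta^\beta. \tag{2.3}$$

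*For fixed $g$ and $a+b<1$, the left side of (2.2) is $o(\delta^{a+b})$. For $\beta<1$ we have $F(\chi)-F(\chi')=o(\delta^\beta)$. Both statements are uniform on $\mathcal N$.*

*Proof.* Put $\chi_\tau=\chi'+\tau(\chi-\chi')$ and $k_\tau=(D\chi_\tau)^{-1}(\chi-\chi')$. Then $\|k_\tau\|_{C^1}\le C\delta$, and

$$g\circ\chi-g\circ\chi'=\int_0^1(k_\tau\cdot\nabla)(g\circ\chi_\tau)\,d\tau .$$

So this operator has norm at most $C\delta$ from $H^{1-c}$ to $H^{-c}$, for each $c\in[0,1]$. It is also bounded on $L^2$. Interpolation with parameter $a+b$ and $c=a/(a+b)$ gives (2.2). Approximating $g$ by elements of $H^1$ gives the little-$o$ statement.

Let $f_\chi=(\det D\chi)\,\varrho(D\chi)J$. It is bounded in $H^{s_0}$, and $\|f_\chi-f_{\chi'}\|_{L^2}\le C\delta$. A change of variables gives

$$\|\chi\cdot J\|_{L^2}^2=\langle f_\chi,\varrho(D\chi)J\rangle,\qquad\langle\chi\cdot J,g\rangle=\langle f_\chi,g\circ\chi\rangle. \tag{2.4}$$

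The first expression is Lipschitz in $\chi$ for the $C^1$ norm. The second changes by at most $C\delta\|g\|_{L^2}+C\|g\circ\chi-g\circ\chi'\|_{H^{-s_0}}$. Now apply (2.2), and take $g=I_1$ for the statements about $F$. ∎

The next lemma controls the motion of the image along $w$ by the distribution $wJ$.

**Lemma 2.3.** *Let $J\in H^s$ with $0\le s\le\frac12$, and let $w\in C^2$. For small $\varepsilon>0$ we can write $e^{\varepsilon w}\cdot J-J=R_\varepsilon+Q_\varepsilon$, where*

$$\|R_\varepsilon\|_{H^s}\le C,\qquad\|R_\varepsilon\|_{H^{s-1}}\le C\varepsilon\|wJ\|_{H^{s-1}},$$

$$\|Q_\varepsilon\|_{L^2}\le C\varepsilon^{1+s},\qquad\|Q_\varepsilon\|_{H^{-s}}\le C\varepsilon^{1+2s}.$$

*The constants are uniform for $w$ in bounded subsets of $C^2$. For fixed $w$ we also have $\|Q_\varepsilon\|_{L^2}=o(\varepsilon)$.*

*Proof.* Put $q=\varrho'(Dw)J\in H^s$ and $R_\varepsilon=\int_0^\varepsilon(wJ)\circ e^{-\tau w}d\tau$. The bound in $H^{s-1}$ is immediate. The identity

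$$J\circ e^{-\varepsilon w}-J=-\int_0^\varepsilon\big((w\cdot\nabla)J\big)\circ e^{-\tau w}d\tau$$

holds for smooth $J$, and extends by density. It gives

$$R_\varepsilon=J\circ e^{-\varepsilon w}-J+\int_0^\varepsilon q\circ e^{-\tau w}d\tau,$$

which is bounded in $H^s$.

By (D), $e^{\varepsilon w}\cdot J=(J+\varepsilon q)\circ e^{-\varepsilon w}+O_{L^2}(\varepsilon^2)$. Therefore

$$Q_\varepsilon=\int_0^\varepsilon\big(q\circ e^{-\varepsilon w}-q\circ e^{-\tau w}\big)d\tau+O_{L^2}(\varepsilon^2).$$

Apply (2.2) with $(a,b)=(0,s)$ and with $(a,b)=(s,s)$. The last claim follows from the little-$o$ form of (2.2) with $a=b=0$. ∎

**Notation for the momentum map.** For $\pi\in H^{1-s_0}$ we define, as in [6],

$$\langle J\diamond\pi,w\rangle=\langle\pi,wJ\rangle .$$

This functional is bounded on $C^1$. For any $J\in L^2$ we also set

$$\langle J\diamond J,w\rangle=\tfrac12\int|J|^2\operatorname{div}w\,dx+\langle J,\varrho'(Dw)J\rangle .$$

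When $J\in H^{1/2}$ the two definitions agree, by integration by parts and density. Thus $J\diamond(J-I_1):=J\diamond J-J\diamond I_1$ is defined whenever $s_0+s_1\ge1$.

Transporting $J\diamond\pi$ along the flow gives a velocity field $\mathcal M\pi\in U$:

$$\langle(\mathcal M\pi)_t,\xi\rangle_{\mathcal H}=\langle J\diamond\pi,\operatorname{Ad}_{\phi_{1,t}}\xi\rangle\quad(\xi\in\mathcal H).$$

Equivalently, $(\mathcal M\pi,v)=\langle J\diamond\pi,\mathcal Av\rangle$. For linear $\varrho$, the momentum of $(\mathcal M\pi)_t$ is $(\phi_t\cdot I_0)\diamond(\phi_{t,1}\cdot\pi)$, where $\pi$ is moved by the dual action. So the formula of [6] reads $u=-\mathcal M\pi$ with $\pi=\sigma^{-2}(J-I_1)$.

**Theorem 2.4.** *If $s_0+s_1\ge1$, then $E$ is Fréchet differentiable on $U$, and*

$$DE(u)=0\iff u=-\mathcal M\pi,\qquad\pi=\sigma^{-2}(\phi_1\cdot I_0-I_1).$$

*Proof.* After lowering the exponents we may assume $s_0+s_1=1$. Let $\chi=\mathrm{id}+h\in\mathcal N$ and $\delta=\|h\|_{C^1}$. The first formula of (2.4) gives

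$$\tfrac12\|\chi\cdot J\|_{L^2}^2-\tfrac12\|J\|_{L^2}^2=\langle J\diamond J,h\rangle+O(\delta^2).$$

Consider $r(g)=\langle\chi\cdot J-J,g\rangle-\langle J\diamond g,h\rangle$. By (2.3), $|r(g)|\le C\delta\|g\|_{H^{s_1}}$.

For $g\in C_c^\infty$, insert in (2.4) the $L^2$ expansions

$$f_\chi=J+J\operatorname{div}h+\varrho'(Dh)J+O(\delta^2),\qquad g\circ\chi=g+(h\cdot\nabla)g+O(\delta^2).$$

This yields $r(g)=O(\delta^2)$. By density, $r(I_1)=o(\delta)$. Hence

$$F(\chi)-F(\mathrm{id})=\langle J\diamond(J-I_1),h\rangle+o(\delta).$$

Lemma 2.1 and (2.1) now give $E(u+v)-E(u)=(u+\mathcal M\pi,v)+o(\|v\|)$. ∎

The main result concerns the range in which $E$ need not be differentiable.

**Theorem 2.5.** *Let $u$ be a local minimizer of $E$ in $U$.*

*(i) If $s_0+s_1\ge\frac12$, there are $\pi_n\in C_c^\infty(\mathbb R^d,W)$ such that $-\mathcal M\pi_n\to u$ strongly in $U$.*

*(ii) If $I_0,I_1\in H^s$ with $\frac14<s\le\frac12$, then for every small $\varepsilon>0$ there is $\pi_\varepsilon\in H^{1-s}$ such that*

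$$\|u+\mathcal M\pi_\varepsilon\|\le C\varepsilon^{4s-1},\qquad\|\pi_\varepsilon\|_{H^{1-s}}\le C\varepsilon^{4s-2}.$$

The operator $\mathcal M$ is built from the flow of $u$ itself and from the unsmoothed template. Only the dual variable is approximated.

*Proof.* (i) We may assume $s_0+s_1=\frac12$. The orthogonal complement of $\mathcal M(C_c^\infty)$ consists of those $v$ for which $w=\mathcal Av$ satisfies $wJ=0$. We must show that $(u,v)=0$ for each such $v$.

Lemma 2.3 with $s=0$ gives $\|e^{\varepsilon w}\cdot J-J\|_{L^2}=o(\varepsilon)$. Hence $F(e^{\varepsilon w})-F(\mathrm{id})=o(\varepsilon)$.

Lemma 2.1 gives $\|\chi_{\varepsilon v}-e^{\varepsilon w}\|_{C^1}=O(\varepsilon^2)$. The little-$o$ statement of Lemma 2.2 then gives $F(\chi_{\varepsilon v})-F(e^{\varepsilon w})=o(\varepsilon)$.

By (2.1), $0\le\varepsilon(u,v)+o(\varepsilon)$. The same holds for $-v$, so $(u,v)=0$.

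(ii) Let $\|v\|=1$, $w=\mathcal Av$ and $N=\|wJ\|_{H^{s-1}}$. Interpolating the two bounds on $R_\varepsilon$ gives

$$\|R_\varepsilon\|_{L^2}^2+\|R_\varepsilon\|_{H^{-s}}\le C(\varepsilon N)^{2s}.$$

Since $s\le\frac12$, we also have $\|Q_\varepsilon\|_{L^2}^2+\|Q_\varepsilon\|_{H^{-s}}\le C\varepsilon^{4s}$. As $J-I_1\in H^s$,

$$F(e^{\varepsilon w})-F(\mathrm{id})=\tfrac12\|R_\varepsilon+Q_\varepsilon\|_{L^2}^2+\langle R_\varepsilon+Q_\varepsilon,J-I_1\rangle\le C(\varepsilon N)^{2s}+C\varepsilon^{4s}.$$

Lemmas 2.1 and 2.2 give $|F(\chi_{\varepsilon v})-F(e^{\varepsilon w})|\le C\varepsilon^{4s}$. Young's inequality gives

$$(\varepsilon N)^{2s}=(\varepsilon^{4s})^{1-2s}(\varepsilon^{4s-1}N)^{2s}\le\varepsilon^{4s}+\varepsilon^{4s-1}N .$$

Apply (2.1) to $\pm\varepsilon v$ and divide by $\varepsilon$. By homogeneity, for every $v\in U$,

$$|(u,v)|\le C\varepsilon^{4s-1}\|v\|+C\varepsilon^{4s-2}\|(\mathcal Av)J\|_{H^{s-1}}.$$

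By the Hahn–Banach theorem, the functional $(v,(\mathcal Av)J)\mapsto(u,v)$ extends to $U\times H^{s-1}$ with the same bound. Write the extension as $(v,r)\mapsto(e_\varepsilon,v)-\langle\pi_\varepsilon,r\rangle$. Then $\|e_\varepsilon\|\le C\varepsilon^{4s-1}$, $\|\pi_\varepsilon\|_{H^{1-s}}\le C\varepsilon^{4s-2}$, and $u=e_\varepsilon-\mathcal M\pi_\varepsilon$. ∎

### 2.3 The Euler–Poincaré Equation and Regularity in Time

Write $[u,\eta]=D\eta\,u-Du\,\eta$.

**Theorem 2.6.** *Let $u$ be a local minimizer of $E$, and put $\beta=\min(1,s_0+s_1)$.*

*(i) Suppose $\beta\ge\frac12$. Let $\eta_t$ be a continuously differentiable curve in $C^2$ with $\eta_0=0$, $\eta_1J=0$ and $\partial_t\eta+[u,\eta]\in U$. Then*

$$\int_0^1\big\langle u_t,\partial_t\eta_t+[u_t,\eta_t]\big\rangle_{\mathcal H}\,dt=0 .$$

*(ii) If $\beta>\frac12$, then $u:[0,1]\to\mathcal H$ is Hölder continuous with exponent $(2\beta-1)/(2-\beta)$.*

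The case $\eta_1=0$ of (i) is the weak form of the Euler–Poincaré equation.

*Proof.* (i) For $v=\partial_t\eta+[u,\eta]$ we have $\operatorname{Ad}_{\phi_{1,t}}v_t=\partial_t(\operatorname{Ad}_{\phi_{1,t}}\eta_t)$. Thus $\mathcal Av=\eta_1$, and Theorem 2.5(i) gives $(u,v)=0$.

(ii) Reparametrize the flow by $t\mapsto t+\varepsilon k(t)$, with $k\in C_c^\infty(0,1)$. This preserves the endpoint and changes $u$ continuously in $U$. Minimality gives $\int k'|u_t|_{\mathcal H}^2dt=0$, so $|u_t|_{\mathcal H}$ is constant. It follows that $t\mapsto\operatorname{Ad}_{\phi_{1,t}}$ is Lipschitz, with values in the bounded operators from $\mathcal H$ to $C^1$.

Let $Z$ be an interval of small length $\tau$, and let $\bar u$ be the mean of $u$ on $Z$. Put

$$\omega^2=\frac1\tau\int_Z|u_t-\bar u|_{\mathcal H}^2dt,\qquad v=(\bar u-u)\mathbf 1_Z .$$

Then $\omega\le C$, $\|v\|_1\le\tau\omega$ and $\|u+v\|^2=\|u\|^2-\tau\omega^2$.

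Since $v$ has mean zero on $Z$, we have $\|\mathcal Av\|_{C^1}\le C\tau^2\omega$. By Lemma 2.1, $\|\chi_v-\mathrm{id}\|_{C^1}\le C\tau^2\omega$. Minimality and (2.3) give $\tau\omega^2\le C(\tau^2\omega)^\beta$, that is,

$$\omega\le C\tau^{(2\beta-1)/(2-\beta)}.$$

Campanato's criterion [9] says that a bound $C\tau^\theta$ on the mean oscillation over all short intervals, with $0<\theta\le1$, implies Hölder continuity of exponent $\theta$. This proves (ii). ∎

## 3 Examples of Data Structures

### 3.1 Example 1: Scalar Images and Tensor Fields

Every linear representation of $GL^+(d)$ satisfies (D). This covers scalar images, densities, vector fields, and tensor fields transformed by push-forward. For scalar images $J\diamond\pi=-\pi\nabla J$, so Theorem 2.4 is the formula of Beg et al. It holds in particular for two $H^{1/2}$ images. Theorem 2.5(i) applies to an $H^{1/2}$ template and an arbitrary $L^2$ target.

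### 3.2 Example 2: Diffusion Tensor MRI

The action of Alexander et al. [1] and Cao et al. [10] keeps the eigenvalues of a symmetric tensor. It moves the eigenvectors by $A$ and then orthonormalizes them. A gradient for regular tensor fields was computed in [10]. The action is not linear in the tensor, and eigenvectors depend discontinuously on the tensor at repeated eigenvalues. We show that it still satisfies (D).

Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $T$, and put $\gamma_k=\lambda_k-\lambda_{k+1}$. Let $V_k$ be the span of the first $k$ eigenvectors, and let $P_V$ denote orthogonal projection onto $V$. Gram–Schmidt orthonormalization preserves flags, so the action is

$$\varrho(A)T=\lambda_d\,1+\sum_{k<d}\gamma_kP_{AV_k}. \tag{3.1}$$

The space $V_k$ is ambiguous only when its coefficient vanishes.

**Proposition 3.1.** *Formula (3.1) defines a data structure. Its momentum map is*

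$$J\diamond\pi=-\pi:\nabla J-\operatorname{div}S,\qquad S=2\sum_{k<d}\gamma_k(1-P_{V_k})\,\pi\,P_{V_k},$$

*where $\gamma_k$ and $V_k$ are computed pointwise from $J$, and $(\operatorname{div}S)_i=\sum_j\partial_jS_{ij}$.*

*Proof.* Whenever $\gamma_k>0$, the first $k$ eigenvectors of $\varrho(A)T$ span $AV_k$. Hence (3.1) is an action.

Let $P$ and $P'$ be the $k$-th projections of $T$ and $T'$. We use the Frobenius norm, and recall the Davis–Kahan estimate [11] with its short proof. We have

$$\operatorname{tr}T(P-P')\ge\gamma_k(k-\operatorname{tr}PP')=\tfrac12\gamma_k|P-P'|^2,\qquad\operatorname{tr}T'(P'-P)\ge0 .$$

Adding these gives $\gamma_k|P-P'|\le2|T-T'|$.

The map $(A,V)\mapsto P_{AV}$ is smooth, and the Grassmannian is compact. Let $G(P)$ be this map or one of its $A$-derivatives. Eigenvalues are Lipschitz in $T$, so

$$|\gamma_kG(P)-\gamma_k'G(P')|\le C\gamma_k|P-P'|+C|\gamma_k-\gamma_k'|\le C|T-T'| .$$

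This proves (D). Finally,

$$\partial_\tau|_{\tau=0}P_{(1+\tau B)V}=(1-P_V)BP_V+P_VB^{\mathsf T}(1-P_V).$$

Thus $\pi:\varrho'(B)T=S:B$ for symmetric $\pi$. Take $B=Dw$ and integrate by parts. ∎

Theorems 2.4–2.6 therefore hold for diffusion tensor images, with no assumption on eigenvalue gaps.

## 4 Sharpness of the Thresholds

In this section images are scalar and $\sigma>0$ is arbitrary. Let $\mathcal G$ be the space of vector fields with reproducing kernel $K(x,y)\,\mathrm{Id}$, where $K(x,y)=e^{-|x-y|^2/2}$.

**Theorem 4.1.** *Let $\alpha_0,\alpha_1>0$.*

*(a) Suppose $\alpha_0+\alpha_1<1$ and $\mathcal H=\mathcal G$. There are compactly supported images $I_i\in C^{\alpha_i}$ for which $E$ has exactly one minimizer $u$. For no $t$ is $u_t=K*m$ with $m$ a tempered distribution.*

*(b) Let $d\ge2$. There is a space $\mathcal H$, whose kernel is smooth and differs from the Gaussian kernel by finite rank, with the following property. If $\alpha_0+\alpha_1<\frac12$, there are compactly supported images $I_i\in C^{\alpha_i}$ for which $E$ has exactly one minimizer. This minimizer lies at positive distance from $\mathcal M(C_c^\infty)$.*

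Compactly supported $C^\alpha$ functions lie in $H^s$ for all $s<\alpha$. So Theorem 2.4 fails for every pair with $s_0+s_1<1$, and Theorem 2.5(i) fails for every pair with $s_0+s_1<\frac12$.

### 4.1 Images That Pin a Prescribed Path

Write $B_r$ and $\mathbb B_r$ for the balls of radius $r$ about the origin in $\mathbb R^d$ and $\mathbb C^d$. For holomorphic $h$ put $|h|_*=\sup_{\mathbb B_3}|h|$. By Cauchy's estimates, $\|h\|_{C^2(B_2)}\le C|h|_*$.

**Lemma 4.2.** *Given $0<\beta<\gamma$, there are $R\ge6$ and $C$ with the following property. Every holomorphic $h:\mathbb B_R\to\mathbb C^d$ that is real on $B_R$ and satisfies $|h|\le1$ obeys*

$$|h|_*^\gamma\le C\int_{B_1}|h|^\beta dx .$$

*Proof.* It suffices to treat one component. Write $p(h)=(\int_{B_1}|h|^\beta)^{1/\beta}$, and let $P$ be a real polynomial of degree less than $n$.

The Brudnyi–Ganzburg inequality [5] states that $\sup_{B_1}|P|\le(4d|B_1|/|S|)^n\sup_S|P|$ for measurable $S\subset B_1$. By Chebyshev's inequality, $|P|\le Cp(P)$ on half of $B_1$. The Bernstein–Walsh inequality, applied in each variable, gives $|P|_*\le\Lambda_1^n\sup_{B_1}|P|$. Together these yield $|P|_*\le\Lambda^np(P)$, where $\Lambda=\Lambda(d,\beta)>1$.

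The Taylor polynomial of $h$ of degree less than $n$ differs from $h$ by at most $2(3/R)^n$ on $\mathbb B_3$. Therefore

$$|h|_*\le C\Lambda^n\big(p(h)+(3/R)^n\big).$$

The cases $p(h)=0$ and $p(h)\ge1$ are trivial. Otherwise take the least $n$ with $(3/R)^n\le p(h)$. This gives $|h|_*\le Cp(h)^\theta$, with $\theta=1-\log\Lambda/\log(R/3)$. Choose $R$ so large that $\theta\gamma\ge\beta$. ∎

Both spaces in Theorem 4.1 will have the following property.

> **(A)** Each $\xi\in\mathcal H$ agrees on $B_4$ with an entire map, which is bounded by $C_R|\xi|_{\mathcal H}$ on $\mathbb B_R$ for every $R$.

Suppose $\|u\|,\|u^*\|\le r_0$, and let $\phi$ and $\phi_*$ be their time-one flows. Put

$$\chi=\phi_*^{-1}\circ\phi=\mathrm{id}+h .$$

Given $R$, we solve the flow equations in $\mathbb C^d$. For small $r_0$ this shows that $h|_{B_2}$ extends holomorphically to $\mathbb B_R$, with $|h|\le C_R'r_0$.

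Fix $\psi\in C_c^\infty(B_2)$ with $\psi=1$ on $B_1$. For $0<\alpha<1$ define the Weierstrass-type image

$$f_\alpha=\psi g_\alpha,\qquad g_\alpha(x)=\sum_{n\ge1}\sum_{i=1}^d2^{-n\alpha}\cos(2^nx_i).$$

It belongs to $C^\alpha$. For an amplitude $\kappa>0$, take

$$I_0=\kappa f_{\alpha_0},\qquad I_1=\kappa\,\phi_*\cdot f_{\alpha_1},\qquad D(\phi)=\|\phi\cdot I_0-I_1\|_{L^2}^2 .$$

**Lemma 4.3.** *Assume (A), and let $\beta=\alpha_0+\alpha_1<\gamma<1$. There are $r_0,c>0$ such that, whenever $\|u\|,\|u^*\|\le r_0$,*

$$D(\phi)-D(\phi_*)\ge c\kappa^2|h|_*^\gamma .$$

*Proof.* Let $j$ and $j_*$ be the Jacobians of $\phi$ and $\phi_*$. A change of variables gives

$$D(\phi)=\kappa^2\int\big(f_{\alpha_0}^2-2f_{\alpha_0}\,f_{\alpha_1}\circ\chi\big)\,j\,dx+\|I_1\|_{L^2}^2 .$$

On $B_2$ both $j-j_*$ and $\psi\circ\chi-\psi$ are $O(|h|_*)$. With $k=j_*\psi^2$, it follows that

$$\kappa^{-2}\big(D(\phi)-D(\phi_*)\big)=2\int k\,g_{\alpha_0}\,(g_{\alpha_1}-g_{\alpha_1}\circ\chi)\,dx+O(|h|_*).$$

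Expand the uniformly convergent series, and write products of cosines as sums. The main term becomes

$$\sum_{n,m,i,l,\pm}2^{-n\alpha_0-m\alpha_1}\int k\,(\cos\Phi_0-\cos\Phi_1)\,dx,\qquad\Phi_\tau=2^nx_i\pm2^m(x_l+\tau h_l).$$

Call a term *resonant* if $n=m$, $i=l$ and the sign is negative.

For any other term put $\mu=2^{\max(n,m)}$. If $r_0$ is small, then $|\nabla\Phi_\tau|\ge\mu/4$ and $|D^2\Phi_\tau|\le C\mu$ on $B_2$. One integration by parts gives

$$\Big|\int k(\cos\Phi_0-\cos\Phi_1)\,dx\Big|\le2^m\int_0^1\Big|\int k\,h_l\sin\Phi_\tau\,dx\Big|\,d\tau\le C|h|_* .$$

The coefficients are summable, so these terms contribute $O(|h|_*)$.

The resonant terms sum to

$$\int k\sum_{n,i}2^{-n\beta}\big(1-\cos(2^nh_i)\big)\,dx ,$$

and every summand is nonnegative. At a point where $h_i\ne0$, keep the index $n$ with $1\le2^n|h_i|<2$. Since $k\ge\frac12$ on $B_1$, the sum is at least $c\int_{B_1}|h|^\beta$.

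By Lemma 4.2, the total is at least $c|h|_*^\gamma-C|h|_*$. As $\gamma<1$, the second term is absorbed when $r_0$ is small. ∎

**Lemma 4.4.** *Assume (A), and let $0<\gamma_0\le1$. Suppose that for each small $\ell>0$ there is a path $u^*$ with $\|u^*\|=\ell$ such that every $u$ with $\|u\|\le\ell$ satisfies*

$$\ell^2-\|u\|^2\le C\ell\,|h|_*^{\gamma_0},\qquad\text{and}\qquad h=0\ \Rightarrow\ u=u^*. \tag{4.1}$$

*Here $C$ must be independent of $\ell$. If $\alpha_0+\alpha_1<\gamma_0$, then $u^*$ is the unique minimizer of $E$ for suitable $\kappa$ and $\ell$.*

*Proof.* Choose $\gamma$ strictly between $\alpha_0+\alpha_1$ and $\gamma_0$, and take $r_0$ from Lemma 4.3. We have $D(\phi_*)\le C_1\kappa^2$, uniformly in $\ell\le r_0$. Fix $\kappa$ so that $C_1\kappa^2/\sigma^2\le r_0^2/2$, and let $\ell^2\le r_0^2/2$.

If $E(u)\le E(u^*)$, then $\|u\|\le r_0$. Lemma 4.3 gives

$$c\kappa^2\sigma^{-2}|h|_*^\gamma\le\ell^2-\|u\|^2 .$$

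In particular $\|u\|\le\ell$. By (4.1), the right side is at most $C\ell|h|_*^\gamma$. For small $\ell$ this forces $h=0$, and hence $u=u^*$. ∎

### 4.2 A Momentum That Is Not a Distribution

*Proof of Theorem 4.1(a).* The kernel $K$ extends holomorphically, with $K(z,z)=1$ and $K(z,\bar z)=e^{2|\operatorname{Im}z|^2}$. Hence every $\xi\in\mathcal G$ is entire and $|\xi(z)|\le e^{|\operatorname{Im}z|^2}|\xi|_{\mathcal G}$. This proves (A).

Let $y=|\operatorname{Im}z|>0$ and $\nu=\operatorname{Im}z/y$. The functional $\xi\mapsto\nu\cdot\operatorname{Im}\xi(z)$ is represented by $\nu\operatorname{Im}K(\cdot,z)$, whose norm is

$$a(y)=\big((e^{2y^2}-1)/2\big)^{1/2}.$$

The unit field $n_z=\nu\operatorname{Im}K(\cdot,z)/a(y)$ satisfies $n_z(z)=i\,a(y)\,\nu$.

Let $z_t$ be the complex trajectory of $u$ starting at $ie_1$, and put $y_t=|\operatorname{Im}z_t|$. For small $\|u\|$ it stays near $ie_1$. With $\Theta(y)=\int_1^y dr/a(r)$, we get

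$$\Theta(y_1)=\int_0^1\langle u_t,n_{z_t}\rangle_{\mathcal G}\,dt\le\|u\|. \tag{4.2}$$

Define $y_t^*$ by $\Theta(y_t^*)=\ell t$, and set $u_t^*=\ell\,n_{iy_t^*e_1}$. The trajectory of $u^*$ is $iy_t^*e_1$. By (4.2),

$$\ell-\|u\|\le\Theta(y_1^*)-\Theta(y_1)\le C|\phi(ie_1)-\phi_*(ie_1)|\le C|h|_* .$$

If $h=0$ and $\|u\|\le\ell$, then equality holds in (4.2), so $u_t=\ell n_{z_t}$. The trajectory then solves $\dot z=i\ell a(y)\nu$. Thus $z_t=iy_t^*e_1$ and $u=u^*$.

This proves (4.1) with $\gamma_0=1$. By Lemma 4.4, $u^*$ is the unique minimizer.

The field $u^*_t$ is a nonzero multiple of $e^{-|x|^2/2}\sin(y_t^*x_1)\,e_1$. Its Fourier transform is a multiple of $e^{-|\omega|^2/2}\sinh(y_t^*\omega_1)\,e_1$. If $u_t^*=K*m$, then $\hat m$ is a nonzero multiple of $\sinh(y_t^*\omega_1)\,e_1$, which is not tempered. ∎

**Remark 4.5.** If $\alpha_0=\alpha_1$, this minimizer matches the images exactly although $u^*\ne0$. The formula of [6] would give $u^*=0$. If $\frac12<\alpha_0+\alpha_1<1$, the example shows that the limit in Theorem 2.5 cannot be replaced by a distributional momentum.

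### 4.3 A Minimizer with No Momentum Map Representation

*Proof of Theorem 4.1(b).* Let $\mathcal G_0=\{\xi\in\mathcal G:\xi(0)=0,\ D\xi(0)=0\}$. Fix $\zeta\in C_c^\infty$ equal to $1$ on $B_4$. In terms of the matrix units $E_{ij}$, put

$$X_1=E_{11}+E_{22}+E_{21},\qquad X_2=E_{12}.$$

Let $\mathcal H$ be the orthogonal sum of $\mathcal G_0$ and the plane with orthonormal basis $\zeta(x)X_1x$, $\zeta(x)X_2x$. It satisfies (A), and its kernel is a finite-rank modification of the Gaussian kernel. Take $u_t^*=\ell\,\zeta(x)X_2x$.

*Step 1: proof of (4.1) with $\gamma_0=\frac12$.* Let $\|u\|\le\ell$, and write

$$u_t=\xi_t+\zeta\,\big(c_1(t)X_1+c_2(t)X_2\big)x,\qquad\xi_t\in\mathcal G_0 .$$

The flow fixes the origin. Put $b(t)=\int_0^tc_1$. The upper left $2\times2$ block of $D\phi_t(0)$ is $e^{b(t)}A(t)$, where $A(0)=1$ and

$$\dot A_{11}=c_2A_{21},\quad\dot A_{12}=c_2A_{22},\quad\dot A_{21}=c_1A_{11},\quad\dot A_{22}=c_1A_{12}.$$

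The off-diagonal entries of $A$ are $O(\ell)$, and the diagonal entries are $1+O(\ell^2)$. Since $D\phi(0)=D\phi_*(0)(1+Dh(0))$ and $\det A=1$,

$$\eta:=|b(1)|+|A_{21}(1)|+|A_{12}(1)-\ell|\le C|h|_* .$$

Set $N=\|b\|_{L^2}$, $\delta=\|u-u^*\|$ and $\Delta=\ell-\int_0^1c_2$. Expanding the square gives

$$\ell^2-\|u\|^2+\delta^2=2\ell\Delta. \tag{4.3}$$

Thus $\delta^2\le2\ell\Delta$. We also have $\delta\le2\ell$.

Integration by parts gives

$$A_{22}-1=bA_{12}-\int_0^tb\,c_2A_{22},\qquad A_{21}=bA_{11}-\int_0^tb\,c_2A_{21}. \tag{4.4}$$

Hence $\|A_{22}-1\|_{L^2}\le C\ell N$ and $\|A_{21}-b\|_{L^2}\le C\ell^2N$. Since $A_{12}(1)=\int_0^1c_2A_{22}$, the first bound yields

$$\Delta\le\eta+C\ell^2N. \tag{4.5}$$

At $t=1$, the second identity of (4.4) gives $\int_0^1b\,c_2A_{21}\le C\eta$. To bound this integral from below, write $c_2=\ell+(c_2-\ell)$ and use $\|b\|_\infty^2\le2N\|c_1\|_{L^2}\le2N\delta$. For small $\ell$ we obtain

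$$\tfrac12\ell N^2\le C\eta+C(\delta N)^{3/2}. \tag{4.6}$$

There are two cases.

- If $\eta\ge\ell^2N$, then (4.5) gives $\Delta\le C\eta$.
- If $\eta<\ell^2N$, then $\Delta\le C\ell^2N$. So $\delta^2\le C\ell^3N$ and $\delta^3\le C\ell^4N$. The last term of (4.6) is then at most $C\ell^2N^2$, and it can be absorbed. This gives $N^2\le C\eta/\ell$, and hence $\Delta\le C\eta^{1/2}$.

In both cases (4.3) gives

$$\ell^2-\|u\|^2+\|u-u^*\|^2\le C\ell\,|h|_*^{1/2}.$$

This implies both parts of (4.1). By Lemma 4.4, $u^*$ is the unique minimizer.

*Step 2: $u^*$ is not a limit of momentum maps.* Consider the variation

$$v_t=\zeta(x)\Big((6t^2-6t+1)X_1+\frac{\ell^2}{30}X_2\Big)x .$$

Along the trajectories of $u^*$ that start in $B_2$, the flow is linear. There $\operatorname{Ad}_{\phi_{1,t}}$ acts on linear fields as conjugation by $e^{\tau X_2}$, with $\tau=(1-t)\ell$. It fixes $X_2$, and

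$$e^{\tau X_2}X_1e^{-\tau X_2}=X_1+\tau(E_{11}-E_{22})-\tau^2X_2 .$$

On $[0,1]$ the polynomial $6t^2-6t+1$ is orthogonal to $1$ and to $t$. Its integral against $(1-t)^2$ is $\frac1{30}$. Therefore $\mathcal Av=0$ on $\phi_*(B_2)$, which is a neighbourhood of the support of $J$.

It follows that $(\mathcal M\pi,v)=0$ for all $\pi$. But $(u^*,v)=\ell^3/30\ne0$. ∎

## 5 Conclusions

The momentum map formula of [6] needs one derivative, which may be shared between the two images in any way. The representation itself survives, as a strong limit, down to half a derivative in total. It brings with it the weak Euler–Poincaré equation and, above the threshold, continuity of the velocity in time. The same statements hold for scalar, tensor and diffusion tensor data.

These results have limits. We assumed $\mathcal H\subset C^3$, while the earlier theorems for $C^1$ and piecewise Lipschitz images need only $\mathcal H\subset C^1$. For $BV$ images, [19] describes the momentum more precisely than Theorem 2.5 does.

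The threshold $1$ is sharp for the Gaussian kernel itself. The threshold $\frac12$ is sharp over the class of smooth kernels, and we have not decided whether the unmodified Gaussian kernel admits a lower one. We do not claim that the exponents in Theorems 2.5(ii) and 2.6(ii) are optimal.

## References

1. D. C. Alexander, C. Pierpaoli, P. J. Basser, J. C. Gee. Spatial transformations of diffusion tensor magnetic resonance images. *IEEE Trans. Med. Imaging* 20 (2001).
2. S. Arguillère, E. Trélat. Sub-Riemannian structures on groups of diffeomorphisms. arXiv:1409.8378.
3. M. F. Beg, M. I. Miller, A. Trouvé, L. Younes. Computing large deformation metric mappings via geodesic flows of diffeomorphisms. *Int. J. Comput. Vis.* 61 (2005), 139–157.
4. I. Beschastnyi, A. Medvedev. Left-invariant sub-Riemannian Engel structures: abnormal geodesics and integrability. arXiv:1611.03634.
5. Yu. A. Brudnyi, M. I. Ganzburg. On an extremal problem for polynomials in $n$ variables. *Math. USSR Izv.* 7 (1973).
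6. M. Bruveris, F. Gay-Balmaz, D. D. Holm, T. S. Ratiu. The momentum map representation of images. arXiv:0912.2990.
7. M. Bruveris, D. D. Holm. Geometry of image registration: the diffeomorphism group and momentum maps. arXiv:1306.6854.
8. M. Bruveris, F.-X. Vialard. On completeness of groups of diffeomorphisms. *J. Eur. Math. Soc.* 19 (2017).
9. S. Campanato. Proprietà di hölderianità di alcune classi di funzioni. *Ann. Scuola Norm. Sup. Pisa* 17 (1963).
10. Y. Cao, M. I. Miller, S. Mori, R. L. Winslow, L. Younes. Diffeomorphic matching of diffusion tensor images. *CVPR Workshops* (2006).
11. C. Davis, W. M. Kahan. The rotation of eigenvectors by a perturbation III. *SIAM J. Numer. Anal.* 7 (1970).
12. W. Liu, H. J. Sussmann. Shortest paths for sub-Riemannian metrics on rank-two distributions. *Mem. Amer. Math. Soc.* 118 (1995).
13. L. Lokutsievskiy, M. Zelikin. Derivatives of sub-Riemannian geodesics are $L_p$-Hölder continuous. arXiv:2203.04956.
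14. M. I. Miller, A. Trouvé, L. Younes. Geodesic shooting for computational anatomy. *J. Math. Imaging Vis.* 24 (2006).
15. R. Montgomery. Abnormal minimizers. *SIAM J. Control Optim.* 32 (1994).
16. T. Pierron, A. Trouvé. The graded group action framework for sub-Riemannian orbit models in shape spaces. arXiv:2406.16930.
17. A. Trouvé, L. Younes. Local geometry of deformable templates. *SIAM J. Math. Anal.* 37 (2005).
18. F.-X. Vialard. Hamiltonian approach to geodesic image matching. arXiv:0801.2095.
19. F.-X. Vialard, F. Santambrogio. Extension to BV functions of the large deformation diffeomorphisms matching approach. *C. R. Math. Acad. Sci. Paris* 347 (2009), 27–32.
20. X. Q. Yang, Z. Q. Meng. Lagrange multipliers and calmness conditions of order $p$. *Math. Oper. Res.* 32 (2007), 95–101.
21. L. Younes. *Shapes and Diffeomorphisms.* Springer, 2010.
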